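# Recognizing the $f$-vectors of simplicial balls is NP-hard in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every fixed dimension at least 13, it is NP-hard to decide whether an integer vector is the $f$-vector of a simplicial ball. The same holds for regular triangulations of polytopes of fixed dimension at least 17, and for simple polyhedra of fixed dimension at least 18. Thus, unless P = NP, the $g$-theorem has no efficiently checkable analogue for these objects.

## 1. Introduction

The $g$-theorem characterizes the $f$-vectors of simplicial polytopes [BL1, St1] and of simplicial spheres [Ad, PP, APP, KX]. Its conditions can be checked in time polynomial in the binary length of the vector [Ne1]. In 1981 Billera and Lee [BL2] conjectured a similar characterization for simplicial balls and unbounded simple polyhedra. This is the most basic case of the face number problem for manifolds with boundary. Murai and Novik [MN] noted in 2015 that in dimension six and above there was not even a surviving conjecture.

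The best previous results are the following.

* Lee and Schmidt [LS] and Kolins [Ko] proved that the Billera–Lee conditions characterize the $f$-vectors of balls of dimension at most 4.
* Kolins [Ko] showed that these conditions are insufficient in every dimension at least 5. He also gave sufficient conditions.
* Grisales Gómez, Murai and Novik [GMN] recently characterized the $f$-vectors of 5-balls, of 6-balls, and of balls with neighborly boundary.

Nevo [Ne1, Ne2] proposed studying such problems through computational complexity. He obtained hardness results for general polytopes of unbounded dimension.

We show that in high dimensions the problem for balls has no solution of the expected kind, unless P = NP. Manders and Adleman [MA] proved that the following problem is NP-complete.

> **QC.** Given integers $b\ge2$ and $0\le a,c<b$ in binary, is there an integer $\delta$ with $0\le\delta\le c$ and $\delta^2\equiv a\pmod b$?

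*Homology ball* means $\mathbb F_2$-homology ball, as defined in [MN]. Every triangulation of a topological ball is one.

**Theorem 1.** *Fix $d\ge14$. There is a polynomial-time algorithm that converts an instance of QC into an integer vector $f$ with the following properties.*

1. *If the instance is solvable, then $f$ is the $f$-vector of a PL $(d-1)$-ball. For $d\ge18$, this ball can be chosen to be a regular triangulation of a simplicial $(d-1)$-polytope.*
2. *If the instance is not solvable, then $f$ is not the $f$-vector of any homology $(d-1)$-ball.*

**Corollary.** *Recognizing $f$-vectors, written in binary, is NP-hard for each of the following classes:*

* *simplicial, PL or homology balls of any fixed dimension at least 13;*
* *shellable balls, or regular triangulations of polytopes, of any fixed dimension at least 17;*
* *simple pointed polyhedra of any fixed dimension at least 18.*

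Indeed, regular triangulations are shellable and are dual to unbounded simple polyhedra. Conversely, the dual complex of a simple pointed polyhedron is a ball or a sphere, and our vectors have the Euler characteristic of a ball.

Unless NP = coNP, the corollary also excludes a characterization by any infinite family of necessary conditions whose violations have short, efficiently checkable certificates.

The proof rests on a description of one family of $h$-vectors of balls. An *order ideal* is a finite nonempty set $N$ of monomials closed under taking divisors. We use two groups of variables, $y_1,y_2,\dots$ and $z_0,z_1,\dots$. The *profile* of $N$ is the pair of sequences $(q,t)$, where $q_i$ counts the monomials of degree $i$ in $N$ that involve no $z$, and $t_i$ counts the other monomials of degree $i$.

Put $k=\lfloor d/2\rfloor$. Let $q,t$ be sequences of nonnegative integers with $q_0=1$, $t_0=0$, $q_1=V\ge2$, and $q_i=t_i=0$ for $i\ge k-1$. Let $p$ be the $h$-vector of the cyclic $d$-polytope with $V+d$ vertices, so $p_i=p_{d-i}=\binom{V+i-1}{i}$ for $i\le k$. Define
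$$h(q,t)_i=p_i+t_i-q_{d-i}\qquad(0\le i\le d).$$

**Theorem 2.**

*(a) If $h(q,t)$ is the $h$-vector of a homology $(d-1)$-ball, then $(q,t)$ is the profile of an order ideal.*

*(b) Suppose $(q,t)$ is the profile of an order ideal whose monomials have $y$-degree at most $e$ and $z$-degree at most $e'$, where $e,e'\ge1$ and $2(e+e')\le d$. Then $h(q,t)$ is the $h$-vector of a PL $(d-1)$-ball.*

Section 3 proves Theorem 2. Section 4 constructs a profile that forces the pairs $(j,l)$ with $j\ge1$ and $z_jy_l\in N$ to form an almost perfect rectangle. Its side lengths must lie extremely close to a prescribed curve, and this happens exactly when the congruence is solvable. Section 5 makes the construction convex.

## 2. Tools

Let $\Bbbk$ be an algebraically closed field of characteristic 2. Let $B$ be a homology $(d-1)$-ball and $\Theta$ a sequence of $d$ generic linear forms. We use the following published facts.

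**(T1)** The ring $R=\Bbbk[B]/(\Theta)$ has Hilbert function $h_i(B)$. The module $\Bbbk[B,\partial B]=\ker(\Bbbk[B]\to\Bbbk[\partial B])$ is the canonical module of $\Bbbk[B]$. Hence $\Omega=\Bbbk[B,\partial B]/\Theta\Bbbk[B,\partial B]$ has Hilbert function $h_{d-i}(B)=h_i(B,\partial B)$, and its socle lies in degree $d$. Also $g_i(\partial B)=h_i(B)-h_{d-i}(B)$. See [St2, II.7] and [MN, §§3, 5].

**(T2)** The ring $A=\Bbbk[\partial B]/(\Theta)$ satisfies $\dim A_i=g_i(\partial B)$ for $i\le k$. This is the Lefschetz theorem for homology spheres [PP, APP, KX].

**(T3)** Replacing each degree of an order ideal by the reverse lexicographic initial segment of the same size gives an order ideal (Macaulay). Next, let $J$ be an ideal of a polynomial ring $S$, generated in degree $j$, with $\dim(S/J)_j=\binom{V+j-1}{j}$. Then $\dim(S/J)_{j+1}\le\binom{V+j}{j+1}$. If equality holds, then $\dim(S/J)_i=\binom{V+i-1}{i}$ for all $i\ge j$ (Gotzmann). See [BH, Ch. 4].

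**(T4)** A shellable complex in which each ridge lies in at most two facets is a PL ball or sphere [DK]. The closed complement of a full-dimensional PL ball in a PL sphere is a PL ball [RS].

Call an order ideal *shifted* if it is closed under replacing a factor $y_i$ by $y_{i-1}$ for $i\ge2$, and a factor $z_j$ by $z_{j-1}$ for $j\ge1$. The next lemma is the compression argument of [ACD].

**Lemma 3.** *Every order ideal can be replaced by a shifted one with the same number of monomials in each bidegree.*

*Proof.* For every $z$-monomial $\beta$, apply Macaulay's replacement to the set of $y$-monomials $\alpha$ with $\alpha\beta\in N$. Inclusions between these sets are preserved, so the result is an order ideal. Do the same with $y$ and $z$ exchanged, and repeat. Each change lowers the sum of the reverse lexicographic ranks, so the process stops. The final order ideal is shifted. ∎

## 3. Proof of Theorem 2

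### Part (a)

Suppose $h(B)=h(q,t)$. The sequence $\Omega\to R\to A\to0$ is exact. In degree $i\le k$, its terms have dimensions $p_i-q_i$, $p_i+t_i$ and $q_i+t_i$. So $\Omega_i\to R_i$ is injective for $i\le k$. Put $I=\ker(R\to A)$. By (T1),
$$\text{no nonzero homogeneous element of $I$ of degree less than $k$ is annihilated by }R_1.\tag{1}$$
A closely related comparison of $R$ and $A$ appears in [GMN, §3].

Write $R=S/J$, where $S$ is the symmetric algebra of $R_1$, and let $J'$ be the ideal generated by $J_{k-1}$. Since $\dim R_{k-1}=p_{k-1}$ and $\dim R_k=p_k$, (T3) gives
$$\dim(S/J')_i=\binom{V+i-1}{i}\qquad(i\ge k-1).$$
Thus $S/J'$ has Krull dimension $V$ and multiplicity one. A minimal prime $\mathfrak p$ of $J'$ of dimension $V$ then has multiplicity one, so it is generated by linear forms. Comparing dimensions gives $\mathfrak p_i=J_i$ for $i=k-1,k$. For $i<k-1$ we have $S_{k-1-i}J_i\subseteq\mathfrak p$, and hence $J_i\subseteq\mathfrak p$.

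The ideal $H=\mathfrak pR$ therefore has Hilbert function $t$. In particular, it vanishes in degrees at least $k-1$. If $H\cap I$ were nonzero, a nonzero element of highest degree in it would contradict (1). So $\mathfrak pA\cong H$ has Hilbert function $t$. Since $A_{k-1}=0$, the ring $A$ has Hilbert function $q+t$ in all degrees.

Choose variables $y,z$ for $S$ such that the $z$'s generate $\mathfrak p$. Use a graded reverse lexicographic term order with the $z$'s last. In each degree, every monomial involving a $z$ is then smaller than every monomial in the $y$'s alone. So the standard monomials of $A$ that involve a $z$ form a basis of $\mathfrak pA$. The set of all standard monomials is an order ideal with profile $(q,t)$. ∎

### Part (b)

We use a product version of Kalai's squeezed balls [Ka], together with Kolins's idea of taking complements [Ko].

Write a monomial $\alpha$ of degree at most $e$ as a sequence $0\le i_1\le\dots\le i_e$. Here the variables are numbered from 1, and the sequence is padded with zeros. Order these sequences componentwise. For $D\ge2e$ define
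$$\sigma(\alpha)=\{2e-D+1,\dots,0\}\cup\bigcup_{j=1}^e\{i_j+2j-1,\ i_j+2j\},\qquad \operatorname{res}(\alpha)=\{i_j+2j:i_j>0\}.$$
By Gale's evenness condition, the sets $\sigma(\alpha)$ are facets of a cyclic $D$-polytope. They have two properties.

* If $x\in\operatorname{res}(\alpha)$, then $\sigma(\alpha)\setminus x\subseteq\sigma(\alpha')$ for some $\alpha'<\alpha$. For $x=i_j+2j$, lower by one all entries $i_{j'}$ with $j'\le j$ and $i_{j'}=i_j$.
* If $\operatorname{res}(\alpha)\subseteq\sigma(\alpha')$, then $\alpha\le\alpha'$. Indeed, the elements of $\operatorname{res}(\alpha)$ lie in distinct pairs of $\sigma(\alpha')$. So if $i_j>0$, then $i_j+2j$ lies in one of the first $j$ pairs.

By Lemma 3, assume that the given order ideal $N$ is shifted. Define $\sigma(\alpha)$ for $y$-monomials using $D=2e$. On a disjoint vertex set, define $\sigma'(\beta)$ for $z$-monomials using $e'$ and $D=d-2e$. Let $K(N)$ be the complex with facets $\sigma(\alpha)\sqcup\sigma'(\beta)$ for $\alpha\beta\in N$.

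The two properties show that any linear extension of the product order on $N$ is a shelling, with restriction faces $\operatorname{res}(\alpha)\sqcup\operatorname{res}(\beta)$. Hence $h(K(N))=q+t$. The complex $K(N)$ is a full-dimensional subcomplex of a join of two spheres, and $h_d=0$. By (T4) it is a PL ball.

Let $Q$ be the set of $z$-free monomials of $N$. Then $K(Q)\subseteq K(N)$ is a PL ball with $h$-vector $q$ and $V+d$ vertices. It is an induced subcomplex, since a face of $\sigma(\alpha)\sqcup\sigma'(\beta)$ on these vertices lies in $\sigma(\alpha)\sqcup\sigma'(1)$.

Listing the vertices of $\sigma'(1)$ first embeds $K(Q)$ in the boundary of the cyclic $d$-polytope with $V+d$ vertices. Let $K'$ be its closed complement there. By (T4) and (T1), $K'$ is a PL ball with $\partial K'=\partial K(Q)$ and $h_i(K')=p_i-q_{d-i}$.

Let $K''$ be generated by the facets of $K(N)$ outside $K(Q)$. Since $K(Q)$ is induced,
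$$K''\cap K'=K''\cap K(Q)\subseteq\partial K(Q).$$
A PL homeomorphism $K'\to K(Q)$ fixing the boundary therefore extends to a PL homeomorphism from
$$B(N):=K'\cup K''$$
onto $K(N)$. So $B(N)$ is a PL ball, and $h(B(N))=h(K(N))-h(K(Q))+h(K')=h(q,t)$. ∎

## 4. Encoding a quadratic congruence

### 4.1 The profile

Fix an instance $(a,b,c)$ of QC. Put
$$n=(2b)^{2C},\qquad s=n^2,\qquad V=n^{15},\qquad\kappa=n+1/b,$$
where $C$ is a sufficiently large absolute integer constant.

We write $O^*(X)$ for $O(b^KX)$ with $K$ an absolute constant. No implied constant depends on $C$. There are finitely many estimates below, so we may choose $C$ such that every $O^*(1)$ factor that occurs is at most $n^{1/10}$.

For an integer $\delta\ge0$, define
$$u_\delta=s-\delta,\qquad v_\delta=\kappa(s^2+\delta s+\delta^2)+\delta-\frac ab,\qquad m_\delta=u_\delta v_\delta.$$
Since $b$ divides $s$,
$$v_\delta\in\frac{\delta^2-a}{b}+\mathbb Z.\tag{2}$$
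The number $E=m_0+\binom{s+2}2$ is an integer. Expanding gives $m_\delta=m_0+\delta s-\kappa\delta^3+a\delta/b-\delta^2$, and hence
$$E=m_\delta+\binom{u_\delta+2}{2}+\rho_\delta,\qquad\rho_\delta=n\delta^3+\frac{\delta(\delta^2-a)}b+\frac{\delta(\delta+3)}2.\tag{3}$$
For $\delta=O^*(1)$ we have
$$v_\delta=n^5+O(n^4),\qquad m_\delta=m_0+\delta s+O^*(n)=n^7+O(n^6),\qquad\rho_\delta=O^*(n).$$

Let $\ell$ be the largest integer with $\binom{\ell+2}3\le v_0^2/4+sm_0/6$, and put
$$q=\Bigl(1,\ V,\ \tbinom{V+1}2,\ \tbinom{\ell+2}3,\ 0,\dots\Bigr).$$
Then $\ell=O(n^{10/3})$ and $q_3=v_0^2/4+sm_0/6+O(n^{20/3})$. Define
$$F(u,v)=\tbinom{u+1}2\tbinom{v+1}2+\tbinom{u+2}3v+uq_3,\qquad G(u,v)=\tbinom{u+2}3\tbinom{v+1}2+\tbinom{u+1}2q_3,$$
$$X_4=\lfloor F(s,v_0)\rfloor-n^{17/2},\qquad X_5=\Bigl\lfloor\tfrac1{12}m_0^2\bigl(s+\tfrac52-c\bigr)+\tbinom{s+1}2q_3\Bigr\rfloor.$$
Finally, set
$$t_1=s+1,\quad t_2=V+E,\quad t_3=q_2+V,\quad t_4=t_3+q_3+X_4,\quad t_5=t_4+X_5.$$
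If $d\ge18$, also set $t_6=q_2$ and $t_7=q_3$. All other $t_i$ are zero. In either case $q_i=t_i=0$ for $i\ge k-1$.

The algorithm of Theorem 1 outputs the $f$-vector corresponding to $h(q,t)$. All these numbers have $O(\log b)$ digits and can be computed in polynomial time.

**Lemma 4.** *For $\delta=O^*(1)$,*
$$F(u_\delta,v_\delta)-X_4=n^{17/2}+O^*(n^8),\tag{4}$$
$$G(u_\delta,v_\delta)-X_5=\tfrac1{12}\bigl(c+\tfrac12-\delta\bigr)m_0^2+O^*(n^{12}).\tag{5}$$

*Proof.* With $m=uv$,
$$F=\frac{m^2}4+\frac{m^2}{4u}+\frac{m(u+1)}4+\frac{m(u+1)(u+2)}6+uq_3.$$
Pass from $(s,m_0)$ to $(u_\delta,m_\delta)$. Up to errors $O^*(n^8)$, the five terms change by $\delta sm_0/2$, $\delta v_0^2/4$, $0$, $-\delta sm_0/3$ and $-\delta q_3$. By the choice of $q_3$, these changes sum to $O^*(n^8)$. This proves (4).

Similarly,
$$12G=m^2(u+3+2/u)+m(u+1)(u+2)+6u(u+1)q_3.$$
At $(u_\delta,m_\delta)$ this equals $m_0^2(s+3-\delta)+6s(s+1)q_3+O^*(n^{12})$, which proves (5). ∎

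### 4.2 A solution gives an order ideal

Let $\delta$ solve the instance, and write $u,v,\rho$ for $u_\delta,v_\delta,\rho_\delta$. By (2), $v$ is an integer. Since $\delta^2\ge a$, the number $\rho$ is a nonnegative integer, and $\rho=0$ if $\delta=0$.

Let $Q$ consist of all monomials of degree at most 2 in $y_1,\dots,y_V$ and all cubics in $y_1,\dots,y_\ell$. Let $Q^*$ be the part of $Q$ in the variables $y_1,\dots,y_v$. For integers $r_1\le\dots\le r_4$ chosen below, form sets $Q^{(1)}\supseteq\dots\supseteq Q^{(4)}$, where $Q^{(i)}$ is obtained from $Q$ by deleting $r_i$ quadratic monomials in $y_{v+4},\dots,y_V$.

Let $W^*$ be the set of monomials of degree at most 3 in $z_0,\dots,z_u$ that involve some $z_j$ with $j\ge1$. It has $w_i=\binom{u+i}i-1$ elements of degree $i$, for $1\le i\le3$. Define the order ideals
$$N^\circ=Q\ \cup\ \bigcup_{i=1}^4z_0^iQ^{(i)}\ \cup\ W^*Q^*,$$
$$N=N^\circ\cup\{z_{u+1},\dots,z_s\}\cup\{z_{u+1}y_1,\dots,z_{u+1}y_\rho\}.$$

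The $z$-free part of $N$ has counts $q$. By (3), the other part has $t_1$ and $t_2$ elements in degrees 1 and 2. With $v'=\binom{v+1}2$, its remaining counts are:

| degree | number of monomials involving a $z$ |
|---|---|
| 3 | $(q_2-r_1)+V+1+w_1v'+w_2v+w_3$ |
| 4 | $q_3+(q_2-r_2)+V+1+w_1q_3+w_2v'+w_3v$ |
| 5 | $q_3+(q_2-r_3)+V+w_2q_3+w_3v'$ |
| 6 | $q_3+(q_2-r_4)+w_3q_3$ |
| 7 | $q_3$ |

These equal $t_3,t_4,t_5,q_2,q_3$ when
$$\begin{aligned}r_1&=1+w_1v'+w_2v+w_3,&r_2-r_1&=F(u,v)-X_4-w_3,\\ r_3-r_2&=G(u,v)-X_5-w_3v-1,&r_4&=(w_3+1)q_3.\end{aligned}$$
We have $w_3=O(n^6)$ and $\delta\le c$. Lemma 4 therefore gives $0<r_1<r_2<r_3=O^*(n^{14})$. The number $r_4$ has order $n^{16}$, while about $n^{30}/2$ quadratics are available for deletion. So these choices are admissible.

For $d\ge18$, the order ideal $N$ has profile $(q,t)$. For $d<18$, its truncation to degrees at most 5 does. All $y$-degrees are at most 3 and all $z$-degrees are at most 4. Since $d\ge14$, Theorem 2(b) gives the PL ball in Theorem 1(1).

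### 4.3 An order ideal gives a solution

Suppose $h(q,t)$ is the $h$-vector of a homology ball. By Theorem 2(a) and Lemma 3, there is a shifted order ideal $N$ with profile $(q,t)$. Its variables are $y_1,\dots,y_V,z_0,\dots,z_s$.

Let $\lambda_j$ be the number of $l$ with $z_jy_l\in N$, so $\lambda_0\ge\dots\ge\lambda_s$. The set
$$\Lambda=\{(j,l):j\ge1,\ z_jy_l\in N\}$$
is a Ferrers diagram with row lengths $\lambda_1,\dots,\lambda_s$. Put $m=|\Lambda|$, and let $\mu_1\ge\dots\ge\mu_{\lambda_1}$ be the column heights.

Let $t_i'$ count the monomials of degree $i$ in $N$ that involve some $z_j$ but not $z_0$. Division by $z_0$ gives $t_i\le t_i'+t_{i-1}+q_{i-1}$. Hence
$$t_4'\ge X_4,\qquad t_5'\ge X_5.\tag{6}$$

**Step 1: $\lambda_0=V$.** Counting cubics by their $z$-degree gives
$$\tbinom{V+1}2+V=t_3\le\sum_{j=0}^s\tbinom{\lambda_j+1}2+\lambda_0+(s+1)m+(s+1)^3.$$
Since $\lambda_0+m\le V+E$, the right side is at most $(V+E)(\lambda_0+O(s))/2$. Thus $\lambda_0\ge V-O(n^7)$, and so $m=O(n^7)$. The right side is therefore at most $\binom{\lambda_0+1}2+\lambda_0+O(n^{14})$. As $V=n^{15}$, this forces $\lambda_0=V$. Consequently
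$$m+\#\{\text{quadratic monomials of $N$ in the $z$'s alone}\}=E.\tag{7}$$

**Step 2: degree five makes $\Lambda$ roughly rectangular.** Assign each monomial that is prime to $z_0$ and involves both groups of variables to the cell $(j,l)\in\Lambda$ given by its largest indices. The number of such monomials of $z$-degree 3 and $y$-degree 2 is at most
$$\sum_{(j,l)\in\Lambda}\tbinom{j+1}2l=\sum_ll\tbinom{\mu_l+2}3.$$
Put $\chi(x)=x(x+1)(x+2)$. Twelve times this sum equals
$$\sum_{l,l'}\chi\bigl(\min(\mu_l,\mu_{l'})\bigr)+\sum_l\chi(\mu_l)\ \le\ m\sum_l(\mu_l+1)(\mu_l+2)+O(n^{11}).$$
Among the other monomials counted by $t_5'$, at most $\binom{s+1}2q_3$ have $y$-degree 3, and $O(n^{13})$ have $y$-degree at most 1. None has $y$-degree 4, since $q_4=0$.

Put $P=\sum_l\mu_l(s-\mu_l)\ge0$. Then (6) gives
$$m^2(s+3)-mP+2m\lambda_1\ge m_0^2\bigl(s+\tfrac52-c\bigr)-O(n^{13}).$$
We know that $\lambda_1\le m\le E=m_0+O(n^4)$. The inequality therefore gives first $m=m_0+O^*(n^5)$, and then
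$$P\le\bigl(c+\tfrac12\bigr)m_0+2\lambda_1+O(n^6).\tag{8}$$
In particular, $P=O^*(n^7)$.

Let $v=\lambda_{s/2+1}$, the number of columns higher than $s/2$. Since $\min(\mu,s-\mu)\le2\mu(s-\mu)/s$, the diagram $\Lambda$ differs from $[s]\times[v]$ in at most $2P/s=O^*(n^5)$ cells. Hence
$$v=n^5+O(n^4),\qquad\lambda_1=O^*(n^5).$$
Let $u$ be the number of rows of $\Lambda$ of length at least $v/2$, and put $\delta=s-u\ge0$. Each other row misses at least $v/2$ cells of $[s]\times[v]$. So $\delta=O^*(1)$.

**Step 3: the cost of not being a rectangle.** Let
$$\Delta=\sum_{1\le j\le u}|\lambda_j-v|+\sum_{j>u}\lambda_j$$
be the number of cells in which $\Lambda$ and $[u]\times[v]$ differ. We have
$$\sum_{(j,l)\in\Lambda}(2j-1)(2l-1)=\sum_{j,j'\ge1}\min(\lambda_j,\lambda_{j'})^2=m^2-\mathcal D,$$
where
$$\mathcal D=2\sum_{1\le j<j'}\lambda_{j'}(\lambda_j-\lambda_{j'}).$$

Keep only the terms with $j\le s/2<j'$, for which $\lambda_j\ge v\ge\lambda_{j'}$. If $j'\le u$, the summand is at least $\frac v2(|\lambda_j-v|+|\lambda_{j'}-v|)$. If $j'>u$, it is at least $\frac v2\lambda_{j'}$. Each row's contribution to $\Delta$ occurs in at least $s/3$ of these bounds. Thus
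$$\mathcal D\ge sv\Delta/3\ge n^7\Delta/4.\tag{9}$$

**Step 4: degree four forces $v_\delta$ to be an integer.** Let $\nu$ be the number of quadratic monomials in $z_0,\dots,z_u$ missing from $N$. By shiftedness, at least $\nu/3$ of them involve only $z_1,\dots,z_u$. We bound the monomials counted by $t_4'$ according to their $y$-degree.

* In $y$-degree 0 there are $O(n^8)$.
* In $y$-degree 1 there are at most $\sum_\Lambda\binom{j+1}2$.
* In $y$-degree 2 there are at most $\sum_\Lambda jl-\nu v^2/24$. Indeed, each missing quadratic in $z_1,\dots,z_u$ excludes at least $v^2/8$ of the $\sum_\Lambda jl$ candidates.
* In $y$-degree 3 there are at most $uq_3+\sum_{j>u}\min(q_3,\lambda_j^3)\le uq_3+q_3^{2/3}\Delta$.

For a diagram $\Gamma$, put $L(\Gamma)=\sum_{(j,l)\in\Gamma}\bigl(\frac{2j+2l-1}4+\binom{j+1}2\bigr)$. Since $4jl=(2j-1)(2l-1)+(2j+2l-1)$, we obtain
$$X_4\le\frac{m^2-\mathcal D}4+L(\Lambda)+uq_3-\frac{\nu v^2}{24}+O(n^{20/3})\Delta+O(n^8).\tag{10}$$

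On the rectangle $[u]\times[v]$, the function $L$ has the value
$$L(u,v)=\frac{uv(u+v+1)}4+\tbinom{u+2}3v=F(u,v)-\frac{(uv)^2}4-uq_3.$$
Every cell of $\Lambda$ or of this rectangle has weight $O^*(n^5)$. Between $v$ and $v_\delta$, the derivative $\partial L/\partial v$ is $O(n^7)$. Put $\Sigma=\Delta+|m-m_\delta|$. Then $|v-v_\delta|\le\Sigma/u$, and so
$$L(\Lambda)\le L(u,v_\delta)+O^*(n^5)\Sigma.$$

By (3) and (7), $m-m_\delta\le\rho_\delta+\nu$. Therefore $m-m_\delta\le-|m-m_\delta|+2\nu+O^*(n)$, and
$$\frac{m^2-m_\delta^2}4\le-\frac{n^7}3|m-m_\delta|+2n^7\nu+O^*(n^8).$$
Substitute these two bounds and (9) into (10). The terms in $\nu$ can be dropped because $v^2/24>2n^7$. What remains is
$$\Bigl(\frac{n^7}{16}-O^*(n^{20/3})\Bigr)\Sigma\le F(u_\delta,v_\delta)-X_4+O^*(n^8).$$
By (4), $\Sigma=O(n^{3/2})$. Hence $|v-v_\delta|=O(n^{-1/2})<1/b$. Since $v$ is an integer, (2) forces $v=v_\delta$ and $\delta^2\equiv a\pmod b$.

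**Step 5: $\delta\le c$.** We have $P=\sum_{(j,l)\in\Lambda}(s-2j+1)$. Comparing $\Lambda$ with $[u]\times[v]$ gives $P=\delta m_\delta+O(s\Delta)$. Now (8) and $\lambda_1=O^*(n^5)$ give $\delta\le c+\frac12+O(1/n)$. So $\delta\le c$.

Thus $\delta$ solves the instance. This proves Theorem 1(2). ∎

## 5. A convex realization

It remains to construct a regular triangulation when $d\ge18$. We use the notation of §4.2, and the sets $\sigma,\sigma'$ of §3 with $e=3$ and $e'=4$.

Call a system of linear inequalities in $\mathbb R^D$ *nondegenerate* if at most $D$ inequalities are tight at each solution, and at most $D-1$ of their linear parts vanish on each nonzero recession direction. If such a system defines an unbounded pointed polyhedron, then the tight sets at its vertices form a regular triangulation of a simplicial $(D-1)$-polytope.

### 5.1 Two Billera–Lee polyhedra

We need a special case of the construction in [BL1]. Let $D\ge2e$ and $1\le\ell'\le m$. Let $M$ consist of all monomials of degree less than $e$ in $m$ variables, together with those of degree $e$ in the first $\ell'$ variables.

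Choose real numbers $\tau_{2e-D+1}<\dots<\tau_{2e+m}$ with consecutive differences at least 1. The polynomials $g(\tau)$ of degree at most $D$ that are nonnegative at all $\tau_i$ form the cone dual to a cyclic polytope. Among its extreme rays, those with positive leading coefficient that vanish at all $\tau_i$ with $i\le0$ are spanned by
$$g_\alpha=\prod_{i\in\sigma(\alpha)}(\tau-\tau_i),\qquad\deg\alpha\le e.$$
Define the linear functional
$$\varphi(g)=[\tau^D]g-\frac{g(\tau_1)}\theta-\theta'\sum_{i\le0}g(\tau_i).$$

We have $g_\alpha(\tau_1)=0$ when $\deg\alpha<e$. Choose $\theta$ larger than $g_\alpha(\tau_1)$ for all $\alpha\in M$. This choice involves only the $\tau_i$ with $i\le2e+\ell'$. Require all later $\tau_i$ to exceed $\tau_1+\theta$, and then take $\theta'$ large. Now $\varphi$ is positive on the rays $g_\alpha$ with $\alpha\in M$, and negative on all other extreme rays.

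Use the coordinates $x=(g(\tau_i))_{i\le2e}$ on the hyperplane $\varphi=1$. The section of the cone is given by a nondegenerate system
$$x\ge0,\qquad\langle a_j,x\rangle+\eta_j\ge0\quad(1\le j\le m),$$
with all $\eta_j>0$. Its vertices $x_\alpha$ correspond to $g_\alpha/\varphi(g_\alpha)$ for $\alpha\in M$, and have tight sets $\sigma(\alpha)$. The monomial $1$ corresponds to the origin.

We apply this construction twice.

* With $(D,e,\ell',m)=(6,3,\ell,V)$, we get a polyhedron $U$ with vertices $x_\alpha$, $\alpha\in Q$.
* With $(D,e,\ell',m)=(d-6,4,1,u+1)$, we get
$$U'=\{x'\ge0:\ \langle b_j,x'\rangle+\omega_j\ge0,\ 0\le j\le u\}.$$
Its vertices are $x'_\beta$ for $\beta\in W:=W^*\cup\{1,z_0,\dots,z_0^4\}$.

For $U'$, take $\theta'$ large enough to work for every $m\le u+1$. Adding the inequalities one at a time then gives an increasing chain of normal fans. So the normal fan of $U'$ is a placing triangulation. Such a triangulation is induced by any positive heights $\omega_0\ll\omega_1\ll\dots\ll\omega_u$ with sufficiently large successive ratios [DRS, §4.3]. We fix the $b_j$ and use this freedom in choosing the $\omega_j$.

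### 5.2 Describing $N^\circ$ by one inequality

Let $\psi(x)$ be the sum of the coordinates of $x$. We claim that the parameters, the sets $Q^{(i)}$, and a linear form $\psi'$ with positive coefficients can be chosen so that $N^\circ$ is shifted and
$$N^\circ=\{\alpha\beta:\ \alpha\in Q,\ \beta\in W,\ \psi(x_\alpha)\psi'(x'_\beta)<1\},\tag{11}$$
with none of the products equal to 1.

For $1\le i\le4$, the vertex $x'_{z_0^i}$ lies on the coordinate axis with index $9-2i$. Its coordinate there is $\gamma_i\omega_0$, for a fixed $\gamma_i>0$. We will take the corresponding coefficient of $\psi'$ in $[1/\gamma_i,2/\gamma_i]$, and all other coefficients equal to 1.

First fix the parameters $\tau_1,\dots,\tau_{v+6}$ of $U$. This fixes $x_\alpha$ for $\alpha\in Q^*$. Next choose $\omega_1\ll\dots\ll\omega_u$ so small that the product in (11) is less than 1 whenever $\alpha\in Q^*$, for all allowed $\psi'$ and all sufficiently small $\omega_0$.

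For $\beta\in W^*$, some inequality with constant term $\omega_j$, $j\ge1$, is tight at $x'_\beta$. So $\psi'(x'_\beta)$ has a positive lower bound independent of $\omega_0$ and $\psi'$.

Now choose the remaining parameters of $U$ generically, with $\tau_i\in[T+2i,T+2i+1]$ and $T$ large. For $\alpha\in Q\setminus Q^*$ we have $\varphi(g_\alpha)=1$. Thus $\psi(x_\alpha)$ has order $T^j$, where $1\le j\le4$ is the number of elements of $\sigma(\alpha)$ above $v+6$. For large $T$, this proves (11) for $\beta\in W^*$.

The case $j=4$ occurs exactly for the quadratics in $y_{v+4},\dots,y_V$. Their $\psi$-values are distinct, increase with the indices, and have ratios tending to 1 as $T\to\infty$. Form $Q^{(i)}$ by deleting the $r_i$ quadratics with the largest values. Then $N^\circ$ is shifted, and
$$Q^{(i)}=\{\alpha\in Q:\psi(x_\alpha)<\zeta_i\}$$
for thresholds $\zeta_1\ge\dots\ge\zeta_4\ge\zeta_1/2$ of order $T^4$, none of which is attained.

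Put $\omega_0=1/\zeta_1$, and give $\psi'$ the coefficient $\zeta_1/(\zeta_i\gamma_i)$ at index $9-2i$. Then $\psi'(x'_{z_0^i})=1/\zeta_i$. Since $\psi'$ vanishes at the origin, (11) now holds for all $\beta$.

### 5.3 Realizing $B(N^\circ)$

Consider the polyhedron $\Pi\subset\mathbb R^6\times\mathbb R^{d-6}$ defined by
$$x\ge0,\qquad x'\ge0,\qquad\langle a_j,x\rangle+\eta_j\psi'(x')\ge0\quad(1\le j\le V),\tag{12}$$
$$\langle b_j,x'\rangle+\omega_j\bigl(1+\psi(x)\bigr)\ge0\quad(0\le j\le u).\tag{13}$$
We determine the points at which at least $d$ inequalities are tight.

Suppose $x'=0$. Then (13) is strict and $x$ is a recession direction of $U$. So at least $d$ inequalities are tight only at the origin.

Suppose $x'\ne0$. Then $\lambda=\psi'(x')$ and $\lambda'=1+\psi(x)$ are positive, with $x/\lambda\in U$ and $x'/\lambda'\in U'$. At most $d$ inequalities are tight. Equality requires $x=\lambda x_\alpha$ and $x'=\lambda'x'_\beta$ with $\beta\ne1$, where
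$$\lambda=\lambda'\psi'(x'_\beta),\qquad\lambda'=1+\lambda\psi(x_\alpha).$$
This system has a unique solution, which is positive exactly when $\psi(x_\alpha)\psi'(x'_\beta)<1$. By (11), these points are simple vertices whose tight sets are precisely the facets of the complex $K''$ of §3, formed from $N^\circ$.

The recession cone is obtained by deleting the constant 1 in (13). The same count shows that at most $d-1$ inequalities are tight on a nonzero recession direction. If $x$ and $x'$ are both nonzero, this holds because no product in (11) equals 1. If one of them is zero, it follows from the nondegeneracy of $U$ or $U'$.

We now perturb (12) so that the origin splits into vertices corresponding to the facets of $K'$. Choose $d-6$ increasing numbers $\xi_i<\tau_1$, indexed by the coordinates of $x'$. Let $\pi=\prod_i(\tau-\xi_i)$, and let $L_i$ be the Lagrange basis polynomials for these points. For $\varepsilon>0$, every polynomial of degree at most $d$ is uniquely of the form
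$$f=\pi g+\varepsilon\sum_ix_i'L_i,\qquad\deg g\le6.$$
Consider the cone of those $f$ that are nonnegative at all $\xi_i$ and all $\tau_i$. It is dual to the cyclic $d$-polytope with $V+d$ vertices. Intersect it with the hyperplane
$$\varphi(g)-\psi'(x')=-\varepsilon',\qquad\varepsilon'>0,$$
where $\varphi$ is the functional defining $U$. In the coordinates $(x,x')$, the inequalities $f(\xi_i)/\varepsilon\ge0$ and $f(\tau_i)/\pi(\tau_i)\ge0$ converge to (12) as $\varepsilon,\varepsilon'\to0$.

The vertices of this section correspond to the extreme rays on which $\varphi(g)-\psi'(x')$ is negative.

* On a ray with $x'=0$, this functional is positive if $g$ is a positive multiple of some $g_\alpha$ with $\alpha\in Q$. Otherwise it is negative.
* On a ray with $x'\ne0$, it is negative for small $\varepsilon$. Indeed, for fixed $f$ the quotient $g$ is independent of $\varepsilon$, while $x_i'=f(\xi_i)/\varepsilon$.

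So these vertices correspond exactly to the facets of $K'$. For fixed small $\varepsilon$, they all tend to the origin as $\varepsilon'\to0$.

Now impose (13) as well. By compactness in the projective closure of $\Pi$, every point of the perturbed polyhedron with at least $d$ tight inequalities lies near a vertex of $\Pi$. Likewise, no nonzero recession direction has $d$ tight inequalities. Each simple vertex of $\Pi$ persists with the same tight set. Near the origin, (13) is strict, so we obtain exactly the vertices corresponding to $K'$.

The perturbed system is therefore nondegenerate, with dual complex $K'\cup K''=B(N^\circ)$. This complex is a ball, so the polyhedron is unbounded. Hence $B(N^\circ)$ is a regular triangulation of a simplicial $(d-1)$-polytope.

### 5.4 The last vertices

If $\delta=0$, then $N=N^\circ$ and we are done. Otherwise we must increase $h_1$ by $\delta$ and $h_2$ by $\rho$.

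Let $\Gamma=\{1,2,3,4\}\sqcup(\sigma'(1)\setminus\{2\})$, a face with $d-3$ vertices. For $5\le i\le V+5$, add to $\Gamma$ the vertices $i,i+1$ of the first factor. Each resulting ridge lies in only one facet of $K(N^\circ)$, so it belongs to $\partial K(N^\circ)=\partial B(N^\circ)$. The link of $\Gamma$ in the boundary of our polytope is therefore a cycle of length greater than $V>\rho+1$.

Place a generic new point near the relative interior of $\Gamma$, beyond exactly $\rho+1$ consecutive facets around $\Gamma$. The visible facets form a ball with $h$-vector $(1,\rho)$. Coning over it increases $h_1$ by 1 and $h_2$ by $\rho$. Then place $\delta-1$ further generic points, each beyond a single facet. Each of them increases only $h_1$, by 1.

Placing preserves regularity [DRS, §4.3]. The result is a regular triangulation of a simplicial polytope with $h$-vector $h(q,t)$. This completes the proof of Theorem 1. ∎

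## 6. What remains open

The $f$-vectors of balls are characterized through dimension 6 by [GMN], and are NP-hard to recognize from dimension 13 on. Dimensions 7 through 12 remain open. We have not shown that the recognition problem belongs to NP. Our argument also does not settle Nevo's conjecture [Ne2, Conjecture 5.1] that recognizing the $f$-vectors of general bounded polytopes is NP-hard in every fixed dimension at least 4.
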